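\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}

\newenvironment{prf}{{\noindent \textbf{Proof:}\ }}{\hfill $\Box$\par\medskip}

\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\FH}{\mathcal{H}}
\newcommand{\FK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Kazhdan constants for unital $C^*$-algebras:\\
a short proof of the Leung--Ng theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C.-W. Leung and C.-K. Ng that
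characterizes property $(T)$ and strong property $(T)$ of a unital
$C^*$-algebra by three Kazhdan constants. All four parts of the theorem
follow from one observation: the spectral gap of a bimodule can be computed
on any spanning family of sub-bimodules, orthogonal or not. The argument
also yields the exact relation $t^A_u=\min\{t^A_c,t^A_s\}$. Separately, we
exhibit a separable unital $C^*$-algebra that has property $(T)$ but not
strong property $(T)$.
\end{abstract}

\section{Introduction}

Kazhdan's property $(T)$ passed from groups \cite{Kaz} to von Neumann
algebras in the work of A. Connes and V. Jones \cite{CJ}, and then to unital
$C^*$-algebras in that of M.B. Bekka \cite{Bek}. Bekka's condition asks that
a bimodule with almost central vectors should have a non-zero central
vector. The strong property $(T)$ of C.-W. Leung and C.-K. Ng \cite{LN} asks
that almost central vectors should be close to central ones. For later work
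on these notions, see \cite{BN}, \cite{Ng} and \cite{Suz}.

\medskip

The main theorem of \cite{LN} (Theorem 3.4 there) describes both properties
by means of constants $t^A_u$, $t^A_c$ and $t^A_s$, and shows that each
property can be tested on a single bimodule. The proof in \cite{LN}, which
is the only one we know of, works with orthogonal decompositions. It splits
the centrally generated part of a bimodule by Zorn's lemma, proves estimates
for direct sums with cardinal multiplicities, and passes back and forth
between the constants and almost central nets
\cite[Proposition 2.4(a) and Lemmas 3.1--3.3]{LN}. Property $(T)$ is then
given its own chain of implications.

\medskip

Our purpose is to prove the whole theorem without decomposing bimodules
into cyclic summands and without nets. A spectral gap says that a certain
self-adjoint operator $T$ is positive, that is, $|T|=T$. This is an equality
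of bounded linear operators, so it may be checked on any spanning set of
vectors. It follows that each of the three constants is the smallest gap in
a class of bimodules, and the three lists of equivalent conditions become
one list. Apart from Hilbert space geometry, the proof uses only the GNS
construction and the absolute value of an operator.

\medskip

Several ingredients are not new. The operator $T$ is modelled on the
Laplacian of a group (see \cite{HRV} and \cite[Section 5.4]{BHV}), and the
fact that positivity passes to the span of reducing subspaces is a standard
feature of quasi-equivalence of representations. The orthogonal case of our
Lemma \ref{span} is contained in \cite[Lemma 3.2(b)]{LN}, and the use of
cyclic bimodules and of traces in Lemma \ref{gns} also occurs in \cite{LN}.
The estimates at the end of the proof are the familiar ones for groups (see
\cite[Section 1.1]{BHV}), as in \cite[Theorem 3.4(a)]{LN}. What we add is
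the reduction of the entire theorem to Lemma \ref{span}.

\medskip

Section 2 contains the definitions and one lemma on cyclic bimodules. The
theorem is stated and proved in Section 3. Section 4, which is not needed
for that proof, shows that property $(T)$ does not imply strong property
$(T)$. This question was left open in \cite[Section 2]{LN}, and we have not
found it answered elsewhere.

\medskip

We keep the following notation throughout.

\begin{ntn}\rm
(1) $A$ is a unital $C^*$-algebra, $\F(A)$ is the set of its non-empty
finite subsets, and $A^{Dou}:=A\otimes_{\max}A^{\rm op}$.

\smnoind
(2) A \emph{bimodule} is a Hilbert space with a unital $*$-representation of
$A^{Dou}$, written $(a\otimes b^{\rm op})\xi=a\xi b$. Sub-bimodules are
closed, so their orthogonal complements are sub-bimodules as well. An
\emph{embedding} is an isometric bimodule map. A family of sub-bimodules
\emph{spans} $H$ if its linear span is dense in $H$.

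\smnoind
(3) For a bimodule $H$ and $x\in A$, put $d_x\xi:=x\xi-\xi x$, so that
$d_x^*=d_{x^*}$. The space of \emph{central vectors} is
$H^A:=\bigcap_{x\in A}\ker d_x$, and $P_H$ is the orthogonal projection onto
it. The sub-bimodule generated by $H^A$ is denoted by $H_\CC$, and $H$ is
\emph{centrally generated} if $H=H_\CC$.

\smnoind
(4) In a pair $(Q,\delta)$ we always have $Q\in\F(A)$ and $\delta>0$. We
write
$$|\xi|_Q:=\Big(\sum_{x\in Q}\|d_x\xi\|^2\Big)^{1/2},\qquad
V_H(Q,\delta):=\Big\{\xi\in H:\|\xi\|=1,\
\max_{x\in Q}\|d_x\xi\|<\delta\Big\}.$$
\end{ntn}

\section{Definitions and basic properties}

We begin with the two properties, taken from \cite{Bek} and \cite{LN}
respectively.

\begin{defn}\rm
(a) $A$ has \emph{property $(T)$} if there is a pair $(Q,\delta)$ such that
every bimodule $H$ with $V_H(Q,\delta)\neq\emptyset$ has $H^A\neq\{0\}$.

\smnoind
(b) $A$ has \emph{strong property $(T)$} if for each $\epsilon>0$ there is a
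pair $(Q,\delta)$ such that $\|\xi-P_H\xi\|<\epsilon$ for every bimodule $H$
and every $\xi\in V_H(Q,\delta)$.
\end{defn}

The GNS space $M_\omega$ of a state $\omega$ on $A^{Dou}$ is a bimodule. So
is the GNS space $M_\tau$ of a tracial state $\tau$ on $A$, under left and
right multiplication.

\begin{defn}[\cite{LN}]\rm
The \emph{universal} bimodule is $\FH:=\bigoplus_\omega M_\omega$, summed
over all states on $A^{Dou}$. The \emph{standard} bimodule is
$\FK:=\bigoplus_\tau M_\tau$, summed over all tracial states on $A$. A
bimodule is \emph{quasi-standard} if it is a direct sum of bimodules of the
form $M_\tau$, with repetitions allowed.
\end{defn}

Each $M_\tau$ is generated by the central vector $1$, so quasi-standard
bimodules are centrally generated. For any bimodule $H$, the sub-bimodule
$H_\CC$ is centrally generated, while $H_\CC^\bot$ has no non-zero central
vector. Moreover, if $K$ is a sub-bimodule of $H$, then
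$H^A=K^A\oplus(K^\bot)^A$, and hence
\begin{equation}\label{restr}
P_H\xi\ =\ P_K\xi\qquad(\xi\in K).
\end{equation}

\begin{lem}\label{gns}
Let $K$ be the sub-bimodule generated by a unit vector $\xi$ in a bimodule
$H$. Then $K$ embeds in $\FH$. If $\xi$ is central, then $K$ embeds in
$\FK$. If $H^A=\{0\}$, then $K$ embeds in $\FH_\CC^\bot$.
\end{lem}
\begin{prf}
We have $K\cong M_\omega$, where $\omega$ is the vector state of $\xi$ on
$A^{Dou}$. If $\xi$ is central, then $\tau(a):=\la a\xi,\xi\ra$ is a tracial
state, and $a\mapsto a\xi$ extends to a bimodule isomorphism
$M_\tau\cong K$. Finally, suppose that $H^A=\{0\}$ and regard $K$ as a
sub-bimodule of $\FH$. By \eqref{restr}, $P_\FH$ vanishes on $K$. Thus the
sub-bimodule $K^\bot$ of $\FH$ contains $\FH^A$, and therefore contains
$\FH_\CC$.
\end{prf}

\section{Kazhdan constants}

For a bimodule $H$ and $Q\in\F(A)$, define the \emph{gap}
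$$t(Q;H)\ :=\ \inf\big\{|\xi|_Q:\ \xi\in H\ominus H^A,\ \|\xi\|=1\big\},$$
where $\inf\emptyset=+\infty$. Since $|\xi|_Q=|\xi-P_H\xi|_Q$, a real number
$c\geq0$ satisfies $c\leq t(Q;H)$ if and only if
\begin{equation}\label{gap}
c\,\|\xi-P_H\xi\|\ \leq\ |\xi|_Q\qquad(\xi\in H).
\end{equation}
The constants of \cite{LN} are
$$t^A_u(Q):=t(Q;\FH),\qquad t^A_s(Q):=t(Q;\FK),\qquad
t^A_c(Q):=t(Q;\FH_\CC^\bot),$$
together with their suprema $t^A_u$, $t^A_s$ and $t^A_c$ over $Q\in\F(A)$.
(The infimum defining $t^A_c(Q)$ runs over all unit vectors of
$\FH_\CC^\bot$, as it does in \cite{LN}, because this bimodule has no
non-zero central vector.)

\begin{lem}\label{span}
If a family $(K_i)$ of sub-bimodules spans $H$, then
$t(Q;H)=\inf_i t(Q;K_i)$. In particular, $t(Q;K)\geq t(Q;H)$ whenever $K$
embeds in $H$.
\end{lem}
\begin{prf}
Fix a real number $c\geq0$ and consider the bounded self-adjoint operator
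$$T_H\ :=\ \sum_{x\in Q}d_x^*d_x\ -\ c^2(1-P_H).$$
Inequality \eqref{gap} says that $T_H\geq0$. Thus $c\leq t(Q;H)$ if and only
if $|T_H|=T_H$. By \eqref{restr}, $T_H$ leaves each $K_i$ invariant and
restricts there to $T_{K_i}$; consequently $|T_H|$ restricts to $|T_{K_i}|$.
As the $K_i$ span $H$, we have $|T_H|=T_H$ if and only if
$|T_{K_i}|=T_{K_i}$ for all $i$, that is, if and only if $c\leq t(Q;K_i)$
for all $i$. For the last assertion, use the family $\{K,H\}$.
\end{prf}

\begin{prop}\label{min}
Let $Q\in\F(A)$.

\smnoind
(a) Every bimodule $H$ satisfies $t(Q;H)\geq t^A_u(Q)$. If $H$ is centrally
generated, then $t(Q;H)\geq t^A_s(Q)$. If $H^A=\{0\}$, then
$t(Q;H)\geq t^A_c(Q)$.

\smnoind
(b) $t^A_u(Q)=\min\{t^A_c(Q),t^A_s(Q)\}$.
\end{prop}
\begin{prf}
(a) $H$ is spanned by the sub-bimodules generated by its unit vectors, and
central unit vectors suffice when $H$ is centrally generated. By Lemma
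\ref{gns}, these sub-bimodules embed in $\FH$, $\FK$ and $\FH_\CC^\bot$ in
the three respective cases. Now apply Lemma \ref{span}.

\smnoind
(b) The inequality $\leq$ is the first assertion of (a). Conversely,
$\FH_\CC^\bot$ and $\FH_\CC$ span $\FH$, so Lemma \ref{span} and the second
assertion of (a) give
$t^A_u(Q)=\min\{t^A_c(Q),t(Q;\FH_\CC)\}\geq\min\{t^A_c(Q),t^A_s(Q)\}$.
\end{prf}

We can now prove \cite[Theorem 3.4]{LN}. The equality in part (d) sharpens
the statement given there.

\begin{thm}\label{main}
(a) These conditions are equivalent:
\begin{enumerate}
\item[\rm i.] $t^A_u>0$;
\item[\rm ii.] $A$ has strong property $(T)$;
\item[\rm iii.] for some $(Q,\delta)$, every $\xi\in V_\FH(Q,\delta)$
satisfies $P_\FH\xi\neq0$.
\end{enumerate}

\noindent (b) These conditions are equivalent:
\begin{enumerate}
\item[\rm i.] $t^A_s>0$;
\item[\rm ii.] for each $\epsilon>0$ there is $(Q,\delta)$ such that
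$\|\xi-P_H\xi\|<\epsilon$ whenever $H$ is quasi-standard and
$\xi\in V_H(Q,\delta)$;
\item[\rm iii.] for some $(Q,\delta)$, every $\xi\in V_\FK(Q,\delta)$
satisfies $P_\FK\xi\neq0$.
\end{enumerate}

\noindent (c) These conditions are equivalent:
\begin{enumerate}
\item[\rm i.] $t^A_c>0$;
\item[\rm ii.] $A$ has property $(T)$;
\item[\rm iii.] for some $(Q,\delta)$, every bimodule $H$ satisfies
$V_H(Q,\delta)\cap H_\CC^\bot=\emptyset$;
\item[\rm iv.] for some $(Q,\delta)$, one has
$V_\FH(Q,\delta)\cap\FH_\CC^\bot=\emptyset$.
\end{enumerate}

\noindent (d) $t^A_u=\min\{t^A_c,t^A_s\}$. In particular, $t^A_u$ is
positive exactly when $t^A_c$ and $t^A_s$ are both positive.
\end{thm}
\begin{prf}
Choose a class $\CS$ of bimodules and a member $U\in\CS$ as follows.
\begin{center}
\begin{tabular}{c|l|c}
part & $\CS$ & $U$\\ \hline
(a) & all bimodules & $\FH$\\
(b) & quasi-standard bimodules & $\FK$\\
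(c) & bimodules with $H^A=\{0\}$ & $\FH_\CC^\bot$
\end{tabular}
\end{center}
In each row, Proposition \ref{min}(a) gives $t(Q;H)\geq t(Q;U)$ for all
$H\in\CS$ and all $Q$. We claim that the following are equivalent.
\begin{enumerate}
\item[(1)] $t(Q;U)>0$ for some $Q$.
\item[(2)] For each $\epsilon>0$ there is $(Q,\delta)$ such that
$\|\xi-P_H\xi\|<\epsilon$ for all $H\in\CS$ and $\xi\in V_H(Q,\delta)$.
\item[(3)] There is $(Q,\delta)$ such that $P_H\xi\neq0$ for all $H\in\CS$
and $\xi\in V_H(Q,\delta)$.
\item[(4)] There is $(Q,\delta)$ such that $P_U\xi\neq0$ for all
$\xi\in V_U(Q,\delta)$.
\end{enumerate}
For (1)$\Rightarrow$(2), take a real number $c$ with $0<c\leq t(Q;U)$ and
put $\delta:=c\epsilon/\sqrt{|Q|}$. If $H\in\CS$ and $\xi\in V_H(Q,\delta)$,
then \eqref{gap} gives $c\|\xi-P_H\xi\|\leq|\xi|_Q<c\epsilon$. For
(2)$\Rightarrow$(3) take $\epsilon=1$, and for (3)$\Rightarrow$(4) take
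$H=U$. If (4) holds, no unit vector of $U\ominus U^A$ lies in
$V_U(Q,\delta)$, so $t(Q;U)\geq\delta$. This proves the claim.

In the first two rows, (1), (2) and (4) are conditions (i), (ii) and (iii)
of parts (a) and (b). In the third row $P_H=0$, so (3) says that
$V_H(Q,\delta)=\emptyset$ whenever $H^A=\{0\}$. This is property $(T)$ in
contrapositive form. It is also (c)(iii), because the members of $\CS$ are
exactly the bimodules of the form $H_\CC^\bot$. Likewise (1) and (4) are
(c)(i) and (c)(iv).

Finally, (d) follows from Proposition \ref{min}(b), since $t^A_c(Q)$ and
$t^A_s(Q)$ increase with $Q$ and $\F(A)$ is directed.
\end{prf}

\section{An example of property $(T)$ without strong property $(T)$}

We now show that the condition on $t^A_s$ cannot be dropped from Theorem
\ref{main}(d). Finite quotients of Kazhdan groups are a well-known source of
$C^*$-algebraic counterexamples (see S. Wassermann \cite{Was}), and we use
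them here too.

Recall that a discrete group $G$ has property $(T)$ if there are a finite
set $Q\subseteq G$ and $\delta>0$ such that any unitary representation with
a unit vector moved less than $\delta$ by each element of $Q$ has a non-zero
invariant vector. The group $\Gamma:=SL_3(\mathbb{Z})$ has this property,
and so does $\Gamma\times\{\pm1\}$ (see \cite[Section 1.7]{BHV}). Let
$B:=C^*(\Gamma)$, let $J$ be the kernel of the quotient map
$B\to C^*_r(\Gamma)$, and set
$$A\ :=\ \{(a_{ij})\in M_2(B):\ a_{12},a_{21}\in J\}.$$

\begin{prop}
The separable unital $C^*$-algebra $A$ has property $(T)$, but $t^A_s=0$.
Hence $A$ does not have strong property $(T)$.
\end{prop}
\begin{prf}
The unitaries $\diag(g,\pm g)$, $g\in\Gamma$, form a group
$G\cong\Gamma\times\{\pm1\}$ whose closed linear span is the diagonal
$B\oplus B\subseteq A$. Take $(Q,\delta)$ as above for $G$, and let $H$ be a
bimodule with $V_H(Q,\delta)\neq\emptyset$. The representation
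$\xi\mapsto u\xi u^*$ of $G$ has a non-zero invariant vector $\eta$, and
$\eta$ commutes with $B\oplus B$. With $e:=\diag(1,0)$, the same is true of
$e\eta$ and $(1-e)\eta$. By symmetry we may therefore assume that
$\eta=e\eta e$ and $\|\eta\|=1$. Then
$\tau(b):=\la\diag(b,0)\eta,\eta\ra$ is a tracial state on $B$, and
$$\la a\eta a',\eta\ra\ =\ \tau(a_{11}a'_{11})\qquad(a,a'\in A).$$
Let $L$ be the GNS space of $(B,\tau)$. The Hilbert space
$M_2(L)=L^{\oplus4}$ is an $A$-bimodule under matrix multiplication, and its
vector $\diag(1,0)$ defines the same state on $A^{Dou}$ as $\eta$. Hence the
sub-bimodule $K\subseteq M_2(L)$ generated by $\diag(1,0)$ embeds in $H$,
and it is enough to find a non-zero central vector in $K$.

Let $\bar J$ be the closure of the image of $J$ in $L$, and let $z$ be the
orthogonal projection of $1$ onto $\bar J$. The projection onto $\bar J$
commutes with both actions of $B$. Thus $bz=zb$ for $b\in B$, and $xz=zx=x$
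in $L$ for $x\in J$. These relations say that the non-zero vector
$\diag(1,z)$ is central for $A$. It lies in $K$, because $K$ contains
$$\begin{pmatrix}0&0\\x&0\end{pmatrix}
\begin{pmatrix}1&0\\0&0\end{pmatrix}
\begin{pmatrix}0&y\\0&0\end{pmatrix}\ =\ \diag(0,xy)\qquad(x,y\in J),$$
and such products $xy$ span a dense subspace of $J$. So $A$ has property
$(T)$.

\smallskip

Next, let $B_n$ be the group algebra of the finite image of $\Gamma$ under
reduction modulo $n$, let $\pi_n:B\to B_n$ be the quotient map, and let
$\tau_n$ be the canonical tracial state of $B_n$. For $g\in\Gamma$ with
$g\neq1$, we have $\tau_n(\pi_n(g))=0$ for large $n$. Hence
$\tau_n\circ\pi_n$ converges pointwise on $B$ to the trace of the regular
representation $\lambda$, which vanishes on $J$.

On the other hand, $\pi_n(J)=B_n$. Otherwise $C^*_r(\Gamma)$ would have a
non-zero finite dimensional representation $\sigma$. The trivial
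representation is contained in $\sigma\otimes\bar\sigma$, so it would be
weakly contained in $\lambda\otimes\bar\sigma$, a multiple of $\lambda$.
Property $(T)$ would then give a non-zero invariant vector in
$\ell^2(\Gamma)$, which is impossible since $\Gamma$ is infinite.

It follows that $A$ maps onto $M_2(B_n)$. Let $H_n$ be $M_2(B_n)$ with the
inner product given by the tracial state ${\rm tr}_2\otimes\tau_n$. This is
a centrally generated $A$-bimodule, and its central vectors are the matrices
$\diag(w,w)$ with $w$ in the centre of $B_n$. The unit vector
$\xi_n:=\diag(1,-1)$ is orthogonal to all of them, while
$$\|a\xi_n-\xi_na\|^2\ =\
2\,\tau_n\big(\pi_n(a_{12}^*a_{12}+a_{21}^*a_{21})\big)\ \longrightarrow\ 0
\qquad(a\in A).$$
Thus $t(Q;H_n)\to0$ for every $Q\in\F(A)$, and Proposition \ref{min}(a)
gives $t^A_s=0$. The last assertion follows from parts (a) and (d) of
Theorem \ref{main}.
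\end{prf}

\end{document}
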